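\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hyperspaces of convex compacta]{Hyperspaces of convex compacta which are dyadic or absolute retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54B20, 54C55, 54C65, 46A55}
\keywords{Compact convex set, hyperspace, dyadic compactum, absolute retract, power of the real line}

\begin{abstract}
Let $\cc(X)$ be the hyperspace of compact convex subsets of a convex set $X$ in a locally convex space. For compact $X$ we prove that $\cc(X)$ is dyadic if and only if $X$ is dyadic and has weight $\le\omega_1$. We also extend to noncompact sets the theorem of Bazylevych, Repov\v s and Zarichnyi which describes when $\cc(X)$ is an absolute retract. It remains true whenever compact subsets of $X$ lie in compact convex subsets of $X$, and it can fail otherwise. As a consequence we prove the conjecture of these authors that, for uncountable $\tau$, the spaces $\cc(\R^\tau)$ and $\R^\tau$ are homeomorphic exactly when $\tau=\omega_1$.
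\end{abstract}

\maketitle

\section{Introduction}

A compact Hausdorff space is \emph{dyadic} if it is a continuous image of a Cantor cube $D^\tau$, where $D=\{0,1\}$. Every compact absolute retract is dyadic, and the converse fails even for convex sets. Several classical constructions preserve these properties only up to the weight $\omega_1$. Sirota \cite{Si} proved that the hyperspace $\exp D^{\omega_1}$ is homeomorphic to $D^{\omega_1}$. Shapiro \cite{Sh1,Sh2} showed that $\exp D^{\omega_2}$ is not dyadic and, more generally, that $\exp X$ can be dyadic only if $X$ has weight $\le\omega_1$. By a theorem of Ditor and Haydon \cite{DH}, the space $P(K)$ of probability measures is an absolute retract exactly when $K$ is a Dugundji compactum of weight $\le\omega_1$. A general theory of such phenomena was developed by Shchepin \cite{S}.

For a convex subset $X$ of a locally convex space, let $\cc(X)$ be the space of its nonempty compact convex subsets. The metrizable case was studied in \cite{NQS} and the case of Tychonov cubes in \cite{ZI}. Bazylevych, Repov\v s and Zarichnyi \cite[Theorem 4.1]{BRZ} proved that, for compact $X$, the space $\cc(X)$ is an absolute retract precisely when $X$ is an openly generated compactum of weight $\le\omega_1$. Karchevska \cite{K} applied this to spaces of semiadditive functionals. The paper \cite{BRZ} ends with the conjecture that $\omega_1$ is the only uncountable cardinal $\tau$ for which $\cc(\R^\tau)$ is homeomorphic to $\R^\tau$. Its authors later proved the analogous statement for max-plus convex sets \cite{BRZ2}.

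We strengthen the theorem of \cite{BRZ} in two directions. Our main result, Theorem \ref{t:dyadic}, says that for compact $X$ the space $\cc(X)$ is dyadic if and only if $X$ is dyadic and of weight $\le\omega_1$. Thus in higher weights $\cc(X)$ is not even a continuous image of a Tychonov cube. Next, Theorem \ref{t:ar} removes compactness from the characterization of absolute retracts. It applies to every convex set in which compact sets have compact closed convex hulls, in particular to every closed convex subset of a complete locally convex space. It yields the conjecture on $\cc(\R^\tau)$ (Theorem \ref{t:power}). Proposition \ref{p:ex} shows that the condition on convex hulls cannot be dropped.

The argument of \cite{BRZ} uses inverse systems with soft projections, which a dyadic space need not have. We obtain the bound on the weight from a combinatorial property of continuous families of pseudometrics. To pass from dyadicity of $\cc(X)$ to that of $X$, with no map of $\cc(X)$ onto $X$ at hand, we lift maps along a chain of non-Hausdorff topologies. This step (Theorem \ref{t:descent}) does not involve convexity. Together with the theorems of Sirota and Shapiro it shows that, for every compactum $X$, the space $\exp X$ is dyadic if and only if $X$ is dyadic and of weight $\le\omega_1$. We have not found this step in the literature.

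\section{Preliminaries}

Spaces are nonempty and Tychonov, except for the auxiliary topologies of Section \ref{s:exp}. A \emph{map} is a continuous function, and a \emph{convex set} is a convex subset of a locally convex space. We write $I=[0,1]$, and $\w(X)$ is the weight of $X$. An \emph{absolute retract} (AR) is a space homeomorphic to a retract of some power $\R^\kappa$, as in \cite{Ch}. For compact spaces and for Polish spaces this is the usual notion.

The projection of a product $T^\kappa$ to $T^A$, where $A\subset\kappa$, is written $\pi_A(z)=z|A$. A function on $T^\kappa$, or a subset of $T^\kappa$, \emph{depends only on} $A$ if it is the pullback under $\pi_A$ of a function or a set. If $T$ is separable metrizable, then every map of $T^\kappa$ into a separable metrizable space depends only on a countable set. Consequently, a dyadic compactum of weight $\le\omega_1$ is an image of $D^{\omega_1}$.

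The set $\exp X$ of nonempty compact subsets of $X$ and its subset $\cc(X)$ carry the Vietoris topology. We identify $X$ with the closed subspace of singletons. The union of a compact subfamily of $\exp X$ is compact, and $\exp$ commutes with inverse limits.

A convex set $X$ has the \emph{convex compactness property} if each of its compact subsets is contained in a compact convex subset of $X$. In this case, by local convexity, the closed convex hull defines a continuous retraction $h\colon\exp X\to\cc(X)$.

\begin{lem}\label{l:horm}
If $X$ has the convex compactness property, then $\cc(X)$ is homeomorphic to a convex set with this property.
\end{lem}

\begin{proof}
We use H\"ormander's embedding \cite{Ho}. For a continuous seminorm $q$ on the ambient space let $B_q$ be the set of linear functionals dominated by $q$. For $A\in\cc(X)$ put $s_A(l)=\max_A l$. By the Hahn--Banach theorem, $\sup_{B_q}|s_A-s_{A'}|$ is the Hausdorff $q$-distance between $A$ and $A'$. Hence $A\mapsto(s_A|B_q)_q$ embeds $\cc(X)$ in $\prod_q\ell_\infty(B_q)$, and it takes Minkowski convex combinations to convex combinations. A compact family $\mathcal K\subset\cc(X)$ is contained in $\cc(h(\bigcup\mathcal K))$, which is compact and convex.
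\end{proof}

We need Michael's zero-dimensional selection theorem \cite{M1} and Milutin's lemma (see \cite{P}) in the following forms.

\begin{thm}\label{t:michael}
Let $p\colon G\to Y$ be an open surjection of Polish spaces, and let $C_0$ be a closed subset of a zero-dimensional Polish space $C$. If maps $g\colon C\to Y$ and $s_0\colon C_0\to G$ satisfy $ps_0=g|C_0$, then $s_0$ extends to a map $s\colon C\to G$ with $ps=g$.
\end{thm}

\begin{thm}\label{t:milutin}
There are a surjective map $m\colon D^\omega\to I$ and a map $t\mapsto\mu_t$ of $I$ into $P(D^\omega)$ such that $\mu_t(m^{-1}(t))=1$ for all $t$.
\end{thm}

\section{Functor $\exp$ and dyadic compacta}\label{s:exp}

For a topology $\CT$ on a set $Z$ we write $z\sim_\CT z'$ if $z$ and $z'$ belong to the same members of $\CT$. The next lemma is a non-Hausdorff version of Theorem \ref{t:michael}. The idea of covering a non-Hausdorff space openly by a Polish space comes from the theory of quasi-Polish spaces \cite{dB}.

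\begin{lem}\label{l:lift}
Let $Z$ be a compact Hausdorff space, and let $\CS\subset\CT$ be second countable topologies on $Z$ which are coarser than the given one. Assume that
\begin{enumerate}
\item[(a)] if $z\in V\in\CT$, then $z\in V'\subset\overline{V'}\subset V$ for some $V'\in\CT$, the closure being taken in the given topology;
\item[(b)] if $V\in\CT$, then $V^*=\{z\in Z\mid z\sim_\CS z'\text{ for some }z'\in V\}$ belongs to $\CS$.
\end{enumerate}
Let $C_0$ be a closed subset of a zero-dimensional metrizable compactum $C$. Let $g\colon C\to(Z,\CS)$ and $k\colon C_0\to(Z,\CT)$ be maps with $k(c)\sim_\CS g(c)$ for $c\in C_0$. Then there is a map $g'\colon C\to(Z,\CT)$ such that $g'(c)\sim_\CS g(c)$ for $c\in C$ and $g'(c)\sim_\CT k(c)$ for $c\in C_0$.
\end{lem}

\begin{proof}
Let $\CB$ be a countable base of $\CT$ consisting of nonempty sets, regarded as a discrete space. Let $N\subset\CB^\omega$ consist of the sequences $e=(V_n)$ which satisfy $\overline{V_{n+1}}\subset V_n$ for all $n$ and form a $\CT$-neighborhood base at some point. Choose such a point $\delta(e)$; it is unique up to $\sim_\CT$. For $U\in\CT$ we have $\delta(e)\in U$ if and only if some $V_n$ lies in $U$. So $\delta\colon N\to(Z,\CT)$ is continuous.

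A sequence with $\overline{V_{n+1}}\subset V_n$ belongs to $N$ if and only if
\begin{itemize}
\item[$(*)$] whenever finitely many members of $\CB$ cover some $V_n$, one of them contains some $V_j$.
\end{itemize}
Necessity is clear. Conversely, suppose that $(V_n)$ is a base at no point of the compact set $\bigcap V_n=\bigcap\overline{V_n}$. Then this set is covered by finitely many members of $\CB$, none of which contains any $V_j$. By compactness they cover some $V_n$, so $(*)$ fails. Since $(*)$ is a countable conjunction of open conditions, $N$ is Polish.

Put $G=\{(c,e)\in C\times N\mid\delta(e)\sim_\CS g(c)\}$. It is defined by the conditions ``$\delta(e)\in U$ if and only if $g(c)\in U$'', where $U$ runs over a countable base of $\CS$. Each of them describes the union of an open and a closed set, so $G$ is Polish. By (a), every point of $Z$ has a base belonging to $N$. Moreover, an initial segment $(V_0,\dots,V_n)$ of a member of $N$ can be continued within $N$ to a base at any prescribed point of $V_n$. Thus the projection $G\to C$ is onto, and for open $O\subset C$ it sends
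$$\{(c,e)\in G\mid c\in O,\ e\text{ begins with }V_0,\dots,V_n\}$$
onto $O\cap g^{-1}(V_n^*)$. By (b), the projection is open.

The same reasoning applies to $(C_0,\CT,k)$ in place of $(C,\CS,g)$, condition (b) being trivial in that case. Hence Theorem \ref{t:michael} gives a map $s_0\colon C_0\to N$ with $\delta s_0(c)\sim_\CT k(c)$. Its graph lies in $G$. A second application of Theorem \ref{t:michael} extends $s_0$ to a map $s\colon C\to N$ with graph in $G$. Take $g'=\delta s$.
\end{proof}

\begin{thm}\label{t:descent}
Let $X$ be a compact Hausdorff space of weight $\le\omega_1$. If some dyadic compact subspace of $\exp X$ contains all the singletons, then $X$ is dyadic.
\end{thm}

\begin{proof}
Write $\Omega=D^{\omega_1}$. There is a map $\varphi\colon\Omega\to\exp X$ whose range contains $X$. By Zorn's lemma there is a minimal closed set $Z\subset\Omega$ which $\varphi$ sends onto the set of singletons. Let $f\colon Z\to X$ be the resulting surjection. We shall extend $f$ to $\Omega$.

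For $u\in C(X)$, $v\in C(\Omega)$ and $A\subset\omega_1$ define continuous functions on $\Omega$ by
$$\hat u(z)=\min\{u(x)\mid x\in\varphi(z)\},\qquad S_Av(z)=\max\{v(z')\mid z'\in\Omega,\ z'|A=z|A\}.$$
Then $\hat u|Z=uf$. The operators $S_A$ are nonexpanding in the supremum norm, $S_Av\ge v$, and $S_FS_A=S_F$ for $F\subset A$. Also $\|S_Fv-v\|\to0$ as $F$ increases through the finite subsets of $\omega_1$.

The pseudometrics $\rho_F(v,v')=\|S_Fv-S_Fv'\|$, where $F$ is finite, increase with $F$. Let $H$ be the closure of $\{\hat u\mid u\in C(X)\}$ in the topology which they generate on $C(\Omega)$. Clearly $H$ contains the constants and is invariant under adding a constant. We write $\wedge$ for the pointwise minimum.

\smallskip
{\bf Claim 1.} If $v,w\in H$, then $v\wedge w\in H$ and $\max_Zv=\max_\Omega v$.

\smallskip
{\it Proof of Claim 1.} For all $v,v',w\in C(\Omega)$ we have $S_F(v\wedge S_Fw)=S_Fv\wedge S_Fw$, and therefore
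$$\rho_F(v\wedge w,v'\wedge w)\le\rho_F(v,v')+2\|S_Fw-w\|.$$
Taking $F$ large, we see that $\wedge$ is separately continuous in our topology. The set of functions $\hat u$ is closed under $\wedge$, hence so is its closure $H$.

Given $v\in H$ and $\eps>0$, choose a finite $F$ with $\|S_Fv-v\|<\eps$, then $u\in C(X)$ with $\rho_F(\hat u,v)<\eps$, and then $z\in Z$ with $u(f(z))=\max u$. We get
$$v(z)>S_F\hat u(z)-2\eps\ge\max u-2\eps\ge\max S_F\hat u-2\eps>\max v-3\eps .$$
This proves Claim 1.

\smallskip
Let $W\subset\Omega$ be a clopen set meeting $Z$. By minimality, $f(Z\setminus W)\ne X$. Choose a map $u_W\colon X\to I$ which vanishes on $f(Z\setminus W)$ and attains the value $1$, taking $u_\Omega\equiv1$.

Let $\mathcal R$ be the set of rational-valued functions on $\Omega$ which depend only on finite sets. For $w\in\mathcal R$ and rational $\eps>0$, call a finite set $F$ a \emph{witness} for $(w,\eps)$ if $\rho_F(v,w)\ge\eps$ for all $v\in H$. Let $\Gamma$ be the set of all $\alpha<\omega_1$ such that
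\begin{enumerate}
\item[(i)] if $w\in\mathcal R$ depends only on $\alpha$ and $(w,\eps)$ has a witness, then it has a witness contained in $\alpha$;
\item[(ii)] if a clopen set $W$ meeting $Z$ depends only on $\alpha$, then so does $\hat u_W$.
\end{enumerate}
For each $\alpha$ these conditions concern countably many objects, each depending only on a finite subset of $\alpha$. So $\Gamma$ is closed and unbounded. Note that $0\in\Gamma$.

\smallskip
{\bf Claim 2.} If $\alpha\in\Gamma$ and $v\in H$, then $S_\alpha v\in H$, and for all $z\in Z$
\begin{equation}\label{f:max}
S_\alpha v(z)=\max\{v(z')\mid z'\in Z,\ z'|\alpha=z|\alpha\}.
\end{equation}

{\it Proof of Claim 2.} For rational $\eps>0$ take $w\in\mathcal R$ depending only on $\alpha$ with $\|w-S_\alpha v\|<\eps$. Then $\rho_F(v,w)<\eps$ for all finite $F\subset\alpha$. By (i), the pair $(w,\eps)$ has no witness at all. Thus for every finite $F\subset\omega_1$ there is $v'\in H$ with $\rho_F(v',S_\alpha v)<2\eps$. As $H$ is closed, $S_\alpha v\in H$.

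Now let $z\in Z$ and $c<S_\alpha v(z)$. Let $W$ be a clopen neighborhood of $z$ which depends only on $\alpha$ and is so small that $S_\alpha v>c$ on $W$. Pick $z_1\in Z$ with $\hat u_W(z_1)=1$. Then $z_1\in W$, so there is $z_2\in\Omega$ with $z_2|\alpha=z_1|\alpha$ and $v(z_2)>c$. By (ii), $\hat u_W(z_2)=1$. Hence $(v-c)\wedge\hat u_W$ is positive at $z_2$. By Claim 1 it is positive at some point of $Z$, and this point must lie in $W$. The compact sets $Z\cap W\cap\{v\ge c\}$ are therefore nonempty. They form a downward directed family as $c$ and $W$ vary, and any point of their intersection gives \eqref{f:max}. This proves Claim 2.

\smallskip
For $\alpha\in\Gamma\cup\{\omega_1\}$ let $H_\alpha$ consist of the members of $H$ which depend only on $\alpha$. The sets $\{z\in Z\mid v(z)>0\}$, $v\in H_\alpha$, form a base of a topology $\CT_\alpha$ on $Z$. Write $\sim_\alpha$ for $\sim_{\CT_\alpha}$. Thus $z\sim_\alpha z'$ means that $v(z)=v(z')$ for all $v\in H_\alpha$. The classes of $\sim_\alpha$ are compact, and $z|\alpha=z'|\alpha$ implies $z\sim_\alpha z'$. A function $g$ with values in $Z$ is $\CT_\alpha$-continuous if and only if $vg$ is lower semicontinuous for every $v\in H_\alpha$.

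For $\alpha<\beta$ in $\Gamma$, the topologies $\CT_\alpha\subset\CT_\beta$ satisfy the assumptions of Lemma \ref{l:lift}. Indeed, $H_\alpha$ and $H_\beta$ are norm separable and invariant under adding constants, which gives second countability and (a). If $V=Z\cap\{v>0\}$ with $v\in H_\beta$, then Claim 2 shows that $V^*=Z\cap\{S_\alpha v>0\}\in\CT_\alpha$. This gives (b).

By recursion on $\beta\in\Gamma\cup\{\omega_1\}$ we construct maps $g_\beta\colon D^\beta\to(Z,\CT_\beta)$ such that
\begin{equation}\label{f:rec}
g_\beta(c)\sim_\alpha g_\alpha(c|\alpha)\quad(c\in D^\beta,\ \alpha\in\Gamma\cap\beta),\qquad g_\beta(z|\beta)\sim_\beta z\quad(z\in Z).
\end{equation}
The map $g_0$ is arbitrary. If $\beta$ is the successor of $\alpha$ in $\Gamma$, apply Lemma \ref{l:lift} with $C=D^\beta$, $C_0=\pi_\beta(Z)$ and $g(c)=g_\alpha(c|\alpha)$. For $k$ take any right inverse of $\pi_\beta|Z$; it is automatically $\CT_\beta$-continuous.

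If $\beta$ is a limit of smaller members of $\Gamma$, then the $\sim_\alpha$-classes of the points $g_\alpha(c|\alpha)$, $\alpha\in\Gamma\cap\beta$, form a decreasing family of nonempty compact sets. Choose $g_\beta(c)$ in their intersection. Every $v\in H_\beta$ is the uniform limit of the functions $S_\alpha v\in H_\alpha$ as $\alpha\to\beta$ in $\Gamma$. Hence $vg_\beta$ is a uniform limit of lower semicontinuous functions, and $vg_\beta(z|\beta)=v(z)$ for $z\in Z$. So $g_\beta$ is $\CT_\beta$-continuous and satisfies \eqref{f:rec}.

Finally, put $g=g_{\omega_1}$. For every $u\in C(X)$ the function $ufg=\hat ug$ is lower semicontinuous. Applying this also to $-u$, we see that it is continuous. Therefore $fg\colon\Omega\to X$ is continuous. By \eqref{f:rec} it agrees with $f$ on $Z$, so it is onto.
\end{proof}

\section{Dyadic hyperspaces $\cc(X)$}

As in \cite{BRZ}, the final obstruction in weight $\omega_2$ will be a failure of the Souslin condition in a fiber. Here the fiber is taken in the parametrizing cube.

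\begin{lem}\label{l:pseudo}
Let $d_z$, $z\in D^\kappa$, be pseudometrics on the set $\omega_2$ such that all the functions $z\mapsto d_z(\alpha,\beta)$ are continuous. Then some $\{0,1\}$-valued pseudometric on $\omega_2$ is not of the form $d_z$.
\end{lem}

\begin{proof}
Choose $A\subset\kappa$ with $|A|\le\omega_1$ such that the functions $d_z(\xi,\eta)$, $\xi,\eta<\omega_1$, depend only on $A$. For $\xi<\omega_1\le\gamma<\omega_2$ choose a clopen set $W_{\xi\gamma}\subset D^\kappa$ with
$$\{z\mid d_z(\xi,\gamma)=0\}\subset W_{\xi\gamma}\subset\{z\mid d_z(\xi,\gamma)<1/2\},$$
and put $U_{\xi\gamma}=\pi_A(W_{\xi\gamma})$. The cube $D^A$ has at most $\omega_1$ clopen subsets $U$. So there are at most $\omega_1$ sets of the form $E(\xi,U)=\{\gamma\mid U_{\xi\gamma}=U\}$. Fix $\gamma\in\omega_2\setminus\omega_1$ outside all those among them which have cardinality $\le\omega_1$. Then $|E(\xi,U_{\xi\gamma})|=\omega_2$ for every $\xi<\omega_1$, and we can choose pairwise distinct $\gamma_\xi\in E(\xi,U_{\xi\gamma})$.

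Let $d$ be the pseudometric with $d(\xi,\gamma_\xi)=0$ for $\xi<\omega_1$ and with distance $1$ for all other pairs of distinct points. Suppose that $d=d_z$. Then $z|A\in U_{\xi\gamma_\xi}=U_{\xi\gamma}$ for every $\xi$. Hence each $W_{\xi\gamma}$ meets the fiber $\Phi=\pi_A^{-1}(z|A)$. For $z'\in\Phi$ and distinct $\xi,\eta<\omega_1$ we have $d_{z'}(\xi,\eta)=1$. By the triangle inequality, the sets $W_{\xi\gamma}\cap\Phi$, $\xi<\omega_1$, are pairwise disjoint. This is impossible, because the Cantor cube $\Phi$ satisfies the Souslin condition.
\end{proof}

The first half of the next proof is a $\Delta$-system argument familiar from the theory of dyadic spaces (compare \cite{Hg}).

\begin{lem}\label{l:weight}
Let $X$ have the convex compactness property, and suppose that each compact subset of $\cc(X)$ lies in a dyadic compact subspace of $\cc(X)$. Let $T$ be $D$ or $\R$, and let $\varphi\colon T^\kappa\to\cc(X)$ be a map. Then there is $A\subset\kappa$ with $|A|\le\omega_1$ such that $\varphi(z)=\varphi(z')$ whenever $z|A=z'|A$ and both $\varphi(z)$ and $\varphi(z')$ are singletons.
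\end{lem}

\begin{proof}
Assume that there is no such $A$, and fix a countable base of $T$. We define finite sets $F_\alpha\subset\kappa$ by recursion on $\alpha<\omega_2$. Put $A_\alpha=\bigcup_{\beta<\alpha}F_\beta$. There are points $z_\alpha^0,z_\alpha^1$ which agree on $A_\alpha$ and are sent by $\varphi$ to distinct singletons. Choose a continuous affine function $u_\alpha$ on $X$ and open boxes $O_\alpha^j\ni z_\alpha^j$ such that
\begin{equation}\label{f:ind}
u_\alpha<0\text{ on }\varphi(z)\text{ for }z\in O^0_\alpha,\qquad u_\alpha>1\text{ on }\varphi(z)\text{ for }z\in O^1_\alpha .
\end{equation}
We may arrange that both boxes depend only on a finite set $F_\alpha$, that their sides over $F_\alpha$ belong to the fixed base, and that they have the same sides over $F_\alpha\cap A_\alpha$.

Pass to $\omega_2$ indices for which the sets $F_\alpha$ form a $\Delta$-system with root $R$. For all of them but the first we have $R\subset A_\alpha$. After thinning out again and reindexing by $\omega_2$, we may assume that all the boxes $O_\alpha^j$ have the same sides over $R$. For $e\in D^{\omega_2}$ let $z_e$ coincide with $z_\alpha^{e(\alpha)}$ on each $F_\alpha\setminus R$ and with $z_0^0$ elsewhere. Then $z_e\in O_\alpha^{e(\alpha)}$ for all $\alpha$. Since $z_e$ depends continuously on $e$, all the sets $\varphi(z_e)$ lie in a single compact convex set $K\subset X$.

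Consider the affine map $u=(u_\alpha)\colon X\to\R^{\omega_2}$. Given a continuous linear functional $\sum c_\alpha y_\alpha$ on $\R^{\omega_2}$, take $e$ with $e(\alpha)=1$ exactly when $c_\alpha>0$. By \eqref{f:ind}, the values of this functional on $u(\varphi(z_e))$ are at least its maximum on $I^{\omega_2}$. The separation theorem now gives $u(K)\supset I^{\omega_2}$.

For $B\in\cc(X)$ put $d_B(\alpha,\beta)=\max_B|u_\alpha-u_\beta|$. This is a pseudometric on $\omega_2$ whose values depend continuously on $B$. Let $d$ be any $\{0,1\}$-valued pseudometric on $\omega_2$, and put
$$Q_d=\{y\in I^{\omega_2}\mid y_\alpha=y_\beta\text{ whenever }d(\alpha,\beta)=0\},\qquad B=K\cap u^{-1}(Q_d).$$
Then $B\in\cc(K)$ and $u(B)=Q_d$, so $d_B=d$. As $\cc(K)$ lies in a dyadic compact subspace of $\cc(X)$, this contradicts Lemma \ref{l:pseudo}.
\end{proof}

\begin{thm}\label{t:dyadic}
For a compact convex set $X$, the space $\cc(X)$ is dyadic if and only if $X$ is dyadic and $\w(X)\le\omega_1$.
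\end{thm}

\begin{proof}
If $X$ is an image of $D^{\omega_1}$, then $\exp X$ is an image of $\exp D^{\omega_1}$, which is homeomorphic to $D^{\omega_1}$ by \cite{Si}. So $\cc(X)=h(\exp X)$ is dyadic.

Conversely, let $\varphi\colon D^\kappa\to\cc(X)$ be onto, and let $Z$ be the preimage of the set of singletons. By Lemma \ref{l:weight}, the surjection $\varphi|Z\colon Z\to X$ factors through $\pi_A(Z)$ for some $A$ with $|A|\le\omega_1$. The factor is continuous because $Z$ is compact. Therefore $\w(X)\le\omega_1$, and $X$ is dyadic by Theorem \ref{t:descent}.
\end{proof}

\section{Hyperspaces $\cc(X)$ of noncompact sets}

We say that a space has an \emph{open Polish resolution} if it is homeomorphic to the limit of a continuous inverse system $\{Y_\alpha,p_{\alpha\beta};\omega_1\}$ of Polish spaces and open surjections. For a compact space this means that it is openly generated and of weight $\le\omega_1$.

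\begin{lem}\label{l:exp}
If $Y$ has an open Polish resolution, then so does $\exp Y$.
\end{lem}

\begin{proof}
The functor $\exp$ preserves Polish spaces and inverse limits. If $p$ is an open surjection of Polish spaces, then every compact subset of its range is the image of a compact set \cite{M2}. So $\exp p$ is onto. Apply the same fact to the restriction of $p$ to $U_1\cup\dots\cup U_n$, and add to the compact set obtained a suitable point of each $U_i$. This shows that $\exp p$ sends the basic Vietoris set $\langle U_1,\dots,U_n\rangle$ onto $\langle p(U_1),\dots,p(U_n)\rangle$. Thus $\exp p$ is open.
\end{proof}

The following lemma is a simple relative of Valov's theorem on compact-valued retracts of powers of the real line \cite{V}.

\begin{lem}\label{l:res}
Let $X\subset\R^\kappa$, and let $\varphi\colon\R^\kappa\to\exp X$ be a map with $\varphi(x)=\{x\}$ for $x\in X$. If $\pi_A|X$ is injective for some $A$ with $|A|\le\omega_1$, then $X$ has an open Polish resolution.
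\end{lem}

\begin{proof}
For finite $F\subset\kappa$, the map $z\mapsto\pi_F(\varphi(z))\in\exp\R^F$ depends only on a countable set $c(F)$. Call $B\subset\kappa$ \emph{admissible} if $c(F)\subset B$ for all finite $F\subset B$. For such $B$ there is a map $\varphi_B\colon\R^B\to\exp\R^B$ with $\varphi_B(z|B)=\pi_B(\varphi(z))$. The set $X_B=\pi_B(X)$ equals $\{y\mid\varphi_B(y)=\{y\}\}$, so it is closed in $\R^B$. For open $U\subset X$ we have
$$\pi_B(U)=X_B\cap\pi_B(\{z\in\R^\kappa\mid\varphi(z)\subset U\}).$$
Indeed, if $z|B=y\in X_B$ and $\varphi(z)\subset U$, then $\{y\}=\varphi_B(y)\subset\pi_B(U)$; the other inclusion is obvious. Hence $\pi_B\colon X\to X_B$ is open.

After enlarging $A$, we may assume that it is the union of a continuous nondecreasing chain $(B_\alpha)_{\alpha<\omega_1}$ of countable admissible sets. Then $A$ is admissible and $\pi_A\colon X\to X_A$ is a homeomorphism. The Polish spaces $X_{B_\alpha}$ form an inverse system with open surjective projections. Since all the sets $X_B$ involved are closed, this system is continuous and its limit is $X_A$.
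\end{proof}

Next we combine Haydon's transfinite lifting argument \cite{Ha} with Milutin averaging.

\begin{lem}\label{l:ar}
Let $K$ be a convex set with the convex compactness property. If $K$ is homeomorphic to a retract of a space $Y$ with an open Polish resolution, then $K$ is homeomorphic to a retract of $\R^{\omega_1}$.
\end{lem}

\begin{proof}
Let $\{Y_\alpha,p_{\alpha\beta};\omega_1\}$ be the resolution. We may assume that $Y_0$ is a point, and we put $Y_{\omega_1}=Y$. Let $J=(0,1)$, and choose a closed embedding of each $Y_{\alpha+1}$ in $J^\omega$. These embeddings realize each $Y_\beta$, $\beta\le\omega_1$, as a closed subset of $J^{\omega\times\beta}$ in such a way that the projections of the system are coordinate projections.

Take $m$ and $\mu_t$ from Theorem \ref{t:milutin} and put $M=m^{-1}(J)$. Let $m_\beta\colon M^{\omega\times\beta}\to J^{\omega\times\beta}$ act as $m$ in each coordinate. We construct maps $g_\beta\colon M^{\omega\times\beta}\to Y_\beta$ which commute with the projections and satisfy $g_\beta=m_\beta$ on $m_\beta^{-1}(Y_\beta)$. At limit stages we take the limit map. At a successor stage we lift the composition $M^{\omega\times(\beta+1)}\to M^{\omega\times\beta}\to Y_\beta$ through $Y_{\beta+1}\to Y_\beta$ by Theorem \ref{t:michael}, extending the partial lift $m_{\beta+1}$ given on the closed set $m_{\beta+1}^{-1}(Y_{\beta+1})$.

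Write $S=\omega\times\omega_1$ and $\bar m=m_{\omega_1}$. The map $\bar m\colon M^S\to J^S$ is closed and has compact fibers. For $t\in J^S$ the Radon product measure $\nu_t=\bigotimes_{i\in S}\mu_{t(i)}$ is concentrated on $\bar m^{-1}(t)$. By the Stone--Weierstrass theorem, $\nu_t\in P((D^\omega)^S)$ depends continuously on $t$. Regard $K$ as a subspace of $Y\subset J^S$, let $r\colon Y\to K$ be a retraction, and put
$$\psi=rg_{\omega_1},\qquad R(t)=\int_{\bar m^{-1}(t)}\psi\,d\nu_t\quad(t\in J^S).$$
The integral is taken in the original locally convex space $L$ containing $K$. It exists and belongs to $K$, since $\psi(\bar m^{-1}(t))$ lies in a compact convex subset of $K$. If $t\in K$, then $\psi\equiv t$ on the fiber, so $R(t)=t$.

To check continuity, fix $t_0\in J^S$ and a continuous seminorm $q$ on $L$. A finite partition of unity on $\bar m^{-1}(t_0)$ and Tietze's theorem give a finite sum $\psi'=\sum\lambda_jx_j$, with $\lambda_j\in C((D^\omega)^S)$ and $x_j\in L$, such that $q(\psi-\psi')<1$ on $\bar m^{-1}(t_0)$. Since $\bar m$ is closed, the same inequality holds on $\bar m^{-1}(t)$ for $t$ near $t_0$. The integral $\int\psi'\,d\nu_t$ is continuous in $t$. Hence $q(R(t)-R(t_0))<3$ near $t_0$. As $q$ is arbitrary, $R$ is a continuous retraction of $J^S\cong\R^{\omega_1}$ onto $K$.
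\end{proof}

For compact $X$ the next theorem is \cite[Theorem 4.1]{BRZ}.

\begin{thm}\label{t:ar}
For a convex set $X$ with the convex compactness property the following conditions are equivalent:
\begin{enumerate}
\item $\cc(X)$ is an AR;
\item $X$ is an AR and $\w(X)\le\omega_1$;
\item $X$ has an open Polish resolution.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (3). Lemma \ref{l:ar} with $K=Y=X$ gives (2). By Lemmas \ref{l:horm} and \ref{l:exp} it also applies to the retract $\cc(X)$ of $\exp X$, and this gives (1).

Assume (2), and realize $X$ topologically as a retract of $\R^\kappa$. Some base of $X$ consists of the traces of at most $\omega_1$ open boxes. Hence $\pi_A|X$ is injective for some $A$ with $|A|\le\omega_1$, and Lemma \ref{l:res} gives (3).

Assume (1). Then we have topological embeddings $X\subset\cc(X)\subset\R^\kappa$ and a retraction $\varphi\colon\R^\kappa\to\cc(X)$. Each compact subset of $\cc(X)$ lies in a product of segments, and so in the image of this product under $\varphi$, which is dyadic. By Lemma \ref{l:weight}, $\pi_A|X$ is injective for some $A$ with $|A|\le\omega_1$. Again Lemma \ref{l:res} gives (3).
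\end{proof}

\section{Powers of the real line}

We use the following factor theorem: if $\tau$ is infinite and $Y$ is an AR of weight $\le\tau$, then $Y\times\R^\tau$ is homeomorphic to $\R^\tau$. For $\tau=\omega$ it is due to Toru\'nczyk \cite{T}. For $\tau>\omega$ it is a standard consequence of Chigogidze's characterization of $\R^\tau$; see \cite[Section 7.3]{Ch}.

\begin{thm}\label{t:power}
If $\tau=\omega$ or $\tau=\omega_1$, then $\cc(\R^\tau)$ is homeomorphic to $\R^\tau$. If $\tau>\omega_1$, then $\cc(\R^\tau)$ is not an AR, and so it is not homeomorphic to $\R^\tau$.
\end{thm}

\begin{proof}
The space $\R^\tau$ has the convex compactness property. By Theorem \ref{t:ar}, $\cc(\R^\tau)$ is an AR if and only if $\tau\le\omega_1$. Define $a\colon\cc(\R^\tau)\to\R^\tau$ by $a(B)=(\min_{x\in B}x_i)_{i<\tau}$, and put $Y=a^{-1}(0)$. The map $a$ is continuous and $a(B+x)=a(B)+x$. Hence $B\mapsto(B-a(B),a(B))$ is a homeomorphism of $\cc(\R^\tau)$ onto $Y\times\R^\tau$. For $\tau\in\{\omega,\omega_1\}$ the factor $Y$ is an AR of weight $\le\tau$, and the factor theorem applies.
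\end{proof}

\section{Remarks and open problems}

Theorem \ref{t:ar} does not hold for all convex sets.

\begin{prop}\label{p:ex}
There is a convex set $X$ which is an AR of weight $\le\omega_1$ and for which $\cc(X)$ is not an AR.
\end{prop}

\begin{proof}
Let $Y=P(I^2)$, and let $v(y)=\int|k|^2\,dy(k)-|\int k\,dy(k)|^2$ be the variance of $y\in Y$. The function $v$ is continuous, concave and nonnegative, and it vanishes exactly on the Dirac measures. Let $\lambda_t$ be the linear Lebesgue measure on $\{t\}\times I$. The measures singular to $\lambda_t$ form a convex $G_\delta$-subset of $Y$ containing the Dirac measures. Hence
$$X_t=\{(y,s)\in Y\times\R\mid 0\le s\le v(y),\text{ and }s>0\text{ or }y\perp\lambda_t\}$$
is convex and Polish. Fix a set $T\subset I$ of cardinality $\omega_1$ which is not an $F_\sigma$-set, for instance a subset of a Bernstein set. Put
$$X=\{(y,(s_t))\in Y\times\R^T\mid(y,s_t)\in X_t\text{ for all }t\in T\}.$$

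Embed $X_t$ as a closed subset of $Y\times\R^\omega$, keeping the first coordinate. Extend the function $s$ from $X_t$ to a continuous function $\sigma$ on $Y\times\R^\omega$ with $0\le\sigma\le v(y)$. Let $\eps\colon Y\times\R^\omega\to I$ be a map which vanishes exactly on $X_t$. Then the formula $(y,(1-\eps)\sigma+\eps v(y))$ defines a retraction onto $X_t$ which preserves $y$. Together these retractions show that $X$ is a retract of $Y\times(\R^\omega)^T$. So $X$ is an AR.

Let $p\colon\cc(X)\to\cc(Y)$ be induced by the projection. The sets $B_t=P(\{t\}\times I)$, $t\in I$, form an arc in $\cc(Y)$. If $t\notin T$, then $B_t\times\{0\}\in\cc(X)$. If $t\in T$, then $B_t$ is not in the range of $p$. Indeed, a compact convex subset of $X$ projecting onto $B_t$ would contain $(\delta_k,0)$ for all $k\in\{t\}\times I$, and hence the point $(\lambda_t,0)\notin X$.

Suppose that $r\colon\R^\kappa\to\cc(X)$ is a retraction. Then $pr=\psi\pi_A$ for a countable set $A$ and a map $\psi\colon\R^A\to\cc(Y)$. The preimage of our arc under $\psi$ is a Polish space. It is mapped onto $\{B_t\mid t\notin T\}$, and this map has the continuous section $B_t\mapsto\pi_A(B_t\times\{0\})$. Thus $I\setminus T$ is homeomorphic to a retract of a Polish space, and so it is a $G_\delta$-subset of $I$. This contradicts the choice of $T$.
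\end{proof}

The compact convex sets described by Theorem \ref{t:dyadic} form a strictly larger class than those described by Theorem \ref{t:ar}. Let $K$ consist of two copies of $D^{\omega_1}$ glued at a point. Each copy is a regular closed set which is not a $G_\delta$-set, so $K$ is not a Dugundji space. By \cite{DH}, $P(K)$ is not an AR, although it is an image of the AR $P(D^{\omega_1})$. Hence $\cc(P(K))$ is dyadic and is not an AR.

The proof of Lemma \ref{l:weight} finds a cube in an affine image of $X$. Problem 6.2 of \cite{BRZ} asks whether a nonmetrizable compact convex AR must itself contain an affine cube of the same weight. The answer is negative for $P(D^{\omega_1})$. An affine map $j\colon I^{\omega_1}\to P(D^{\omega_1})$ induces a bounded operator from $C(D^{\omega_1})$ to the space of continuous affine functions on $I^{\omega_1}$, which is isomorphic to $\ell_1(\omega_1)$. This space does not contain $c_0$, so the operator is weakly compact \cite{P2}, and by the Schur property it is compact. Its range is therefore separable. So $j$ depends only on countably many coordinates and is not injective.

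Our arguments leave two questions open.

\begin{problem}
Does the implication $(1)\Rightarrow(2)$ of Theorem \ref{t:ar} hold for every convex set $X$?
\end{problem}

\begin{problem}
Can $\cc(\R^{\omega_2})$ be a continuous image of a product of separable metrizable spaces?
\end{problem}

\end{document}
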